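\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\head}[1]{\bigskip\noindent{\bf #1}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tow}{\to_{\rm w}}
\newcommand{\tos}{\to_{\rm s}}
\newcommand{\Ent}{{\rm Ent}}

\title{From weakly asymmetric particle systems\\ to large deviations on Dirichlet spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a joint density-current law of large numbers and a full large deviation principle for boundary-driven weakly asymmetric exclusion processes on any sequence of weighted graphs whose energies converge compactly to a strongly local Dirichlet form. No self-similarity, resistance estimate or bound on the spectral dimension is needed. For closed systems whose limit has no atoms and a compact heat semigroup, this convergence is also necessary for the large deviation principle.
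\end{abstract}

\head{Exclusion process on a weighted graph.}
Let $(V,E)$ be a finite simple graph with $n=|V|$ vertices and conductances $c_{xy}>0$, into which any acceleration of time is absorbed. At each point $a$ of a possibly empty set $\partial V\subset V$, particles are created at rate $\lambda_+(a)>0$ and removed at rate $\lambda_-(a)>0$. We regard the reservoir at $a$ as an extra vertex $a^*$ joined only to $a$, and for $\eta\in\{0,1\}^V$ we put
\[
c_{aa^*}=\lambda_+(a)+\lambda_-(a),\qquad \eta(a^*)=\bar\rho(a):=\lambda_+(a)/c_{aa^*}.
\]
Other functions given only on $V$ are extended by $f(a^*)=f(a)$. Sums over $xy$ run over the edges of the enlarged graph, and sums over $(x,y)$ over both orientations of these edges.

A \emph{field} is an antisymmetric function on oriented edges. Given a bounded measurable family of fields $(\omega_t)_{t\in[0,T]}$, the \emph{boundary-driven weakly asymmetric exclusion process} has generator
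\begin{equation}\label{gen}
(\mathcal L_tF)(\eta)=\sum_{(x,y)}c_{xy}\,k_{xy}(\eta)\,e^{\omega_t(x,y)}\,[F(\eta^{xy})-F(\eta)],
\qquad k_{xy}(\eta)=\eta(x)(1-\eta(y)).
\end{equation}
Here $\eta^{xy}$ arises by exchanging $\eta(x)$ and $\eta(y)$ if $x,y\in V$, and by flipping $\eta(a)$ if the edge is $aa^*$. For functions $f,g$ and fields $\theta,\zeta$ we write
\[
\partial f(x,y)=f(y)-f(x),\quad (g\theta)(x,y)=\tfrac{g(x)+g(y)}2\,\theta(x,y),\quad
\ip\theta\zeta=\frac1n\sum_{xy}c_{xy}\theta(x,y)\zeta(x,y).
\]
Then $\partial(fg)=f\partial g+g\partial f$. The associated norm $\|\cdot\|$ is also used for symmetric functions on edges, and $\|\cdot\|_2$ is the $L^2$-norm of a function on vertices for the uniform probability on $V$. The model of Chen, Hinz and Teplyaev \cite{CHT} is the case $\omega_t=\partial H_t$.

The \emph{empirical density} and the \emph{empirical integrated current} are
\[
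\pi_t(f)=\frac1n\sum_{x\in V}\eta_t(x)f(x),\qquad
{\bf W}_t(\theta)=\frac1n\sum_{\text{jumps $x\to y$ during }(0,t]}\theta(x,y).
\]
If $f$ vanishes on the reservoirs, conservation of mass reads
\begin{equation}\label{cons}
\pi_t(f)-\pi_0(f)={\bf W}_t(\partial f).
\end{equation}
Finally, $P_t$ denotes the semigroup of the random walk on $V$ with jump rates $c_{xy}$, the reservoirs being ignored, and $p_t(x,y)$ its symmetric transition probabilities. By the spectral theorem,
\begin{equation}\label{spec}
2t\,\|\partial P_tf\|^2\le\|f\|_2^2-\|P_tf\|_2^2\le 2t\,\|\partial f\|^2 .
\end{equation}

\head{Analysis on the limit space and approximating graphs.}
Let $K$ be a compact metric space, $\mu$ a Borel probability measure of full support, and $(\cE,\cF)$ a strongly local regular Dirichlet form on $L^2(K,\mu)$ \cite{FOT}. Its energy measures $\Gamma(f,f)$, normalized to have mass $\cE(f)$, may be singular with respect to $\mu$. The boundary condition is given by a closed subspace $\cF_0\subset\cF$ such that $(\cE,\cF_0)$ is again a Dirichlet form on $L^2(K,\mu)$.

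The Hilbert space $\cH$ of \emph{vector fields} \cite{CS,HRT} is the completion of the span of the symbols $g\partial f$, with bounded $f,g\in\cF$, for the inner product $\ip{g\partial f}{g'\partial f'}=\int gg'\,d\Gamma(f,f')$. Bounded Borel functions act on $\cH$ by multiplication, and elements of $\cF$ act through their quasi-continuous versions. We have $\|\partial f\|^2=\cE(f)$ and the Leibniz rule. Strong locality gives the chain rule $\partial\varphi(f)=\varphi'(f)\partial f$. The norm of $L^2(0,T,\cH)$, and its analog on a graph, is denoted by $\|\cdot\|_T$.

Now take a sequence of graphs as above, with $V_N\subset K$ and $n=|V_N|\to\infty$, whose uniform probability measures $\mu_N$ converge weakly to $\mu$. Put $\cE_N(f)=\|\partial f\|^2$. We write $f_N\to f$ if the $f_N$ are uniformly bounded, $f_N\mu_N\to f\mu$ weakly, and $\|f_N\|_2\to\|f\|_2$. For uniformly bounded $f_N$ this is equivalent to $\|f_N-\varphi\|_2\to\|f-\varphi\|_2$ for all $\varphi\in C(K)$. Approximation by continuous functions shows that:
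\begin{itemize}
\item this convergence respects sums, products and composition with continuous maps;
\item every bounded Borel function is such a limit, with the same bounds;
\item $\mu_N(f_Ng_N)\to\mu(fg)$ if $f_N\to f$, the $g_N$ are uniformly bounded and $g_N\mu_N\to g\mu$ weakly.
\end{itemize}
We write $f_N\tow f$ if in addition $\sup_N\cE_N(f_N)<\infty$, and $f_N\tos f$ if in addition $\cE_N(f_N)\to\cE(f)<\infty$. Our hypotheses involve no particle system.
\begin{itemize}
\item[(A1)] If $f_N$ is uniformly bounded and has bounded energy, then every subsequence has a further subsequence along which $f_N\to f\in\cF$ and $\cE(f)\le\liminf\cE_N(f_N)$. If the $f_N$ vanish on the reservoirs, then $f\in\cF_0$.
\item[(A2)] For every bounded $f\in\cF$ there are $f_N\tos f$. If $f\in\cF_0$, they can be chosen to vanish on the reservoirs.
\item[(A3)] There are $\gamma>0$ and functions $h_N\tow h$ with values in $[\gamma,1-\gamma]$ such that $h_N(a^*)=\bar\rho_N(a)$ for $a\in\partial V_N$.
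\end{itemize}
Conditions (A1) and (A2) are the compact convergence of forms of Kuwae and Shioya \cite{KS}, required only for bounded functions. In a \emph{closed system}, meaning $\partial V_N=\emptyset$ and $\cF_0=\cF$, condition (A3) holds with $h_N=\frac12$.

A sequence of fields is \emph{elementary} if it is a finite sum of terms $g_N\partial f_N$ with $f_N\tos f$ and $g_N\tos g$. Its limit is the corresponding sum of the $g\partial f$. In general, $\theta_N\to\theta\in\cH$ means that the $\theta_N$ are uniformly bounded and that for every $\varepsilon>0$ some elementary sequence $\zeta_N$, with limit $\zeta$, satisfies
\[
\|\theta-\zeta\|+\limsup_N\|\theta_N-\zeta_N\|<\varepsilon .
\]
For time-dependent fields we use the same definition, with the norm $\|\cdot\|_T$ and with step functions of time as coefficients in the elementary sums. By Lemma \ref{calc} below, every element of $\cH$ or $L^2(0,T,\cH)$ is such a limit.

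\head{Hydrodynamic limit.}
Fix a Borel function $\rho_0:K\to[0,1]$, initial configurations with $\pi^N_0\to\rho_0\mu$ weakly, and driving fields $\omega^N\to\omega\in L^2(0,T,\cH)$. Let $\PP^\omega_N$ be the law of the process. To observe the current, choose any fields $\theta_i^N\to\theta_i$, $i\in\mathbb N$, whose limits span a dense subspace of $\cH$. Then
\[
Z^N=\big(\pi^N_t,({\bf W}^N_t(\theta^N_i))_{i}\big)_{t\in[0,T]}
\]
takes values in the Skorokhod space $X=D([0,T],\mathcal M\times\mathbb R^{\mathbb N})$. Here $\mathcal M$ is the set of subprobability measures on $K$ with the weak topology.

Let $\xi\in L^2(0,T,\cH)$. We say that a path $\rho=(\rho_t)$ of $[0,1]$-valued densities is \emph{driven by} $\xi$ if $\rho-h\in L^2(0,T,\cF_0)$ and
\begin{equation}\label{driven}
\int_K(\rho_t-\rho_0)f\,d\mu=\ip{{\bf W}_t}{\partial f},\qquad {\bf W}_t:=\int_0^t(\xi_s-\partial\rho_s)\,ds,
\end{equation}
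for all $t\in[0,T]$ and $f\in\cF_0$. In that case we put $z(\rho,\xi)=(\rho_t\mu,(\ip{{\bf W}_t}{\theta_i})_i)_{t}\in X$. Let $\chi(s)=s(1-s)$ and $\sigma=\sqrt\chi$. With $\partial^*$ denoting the divergence, a \emph{weak solution} of
\begin{equation}\label{pde}
\partial_t\rho=\Delta\rho-2\,\partial^*(\chi(\rho)\,\omega),\qquad \rho|_{t=0}=\rho_0,\qquad\rho_t-h\in\cF_0,
\end{equation}
is a path driven by $2\chi(\rho)\omega$.

\begin{theorem}[Joint density-current LLN]\label{LLN}
Assume (A1)--(A3). For every $\omega\in L^2(0,T,\cH)$, equation \eqref{pde} has a unique weak solution $\rho^\omega$. For every neighborhood $\mathcal O$ of $z^\omega:=z(\rho^\omega,2\chi(\rho^\omega)\omega)$,
\[
\limsup_{N\to\infty}\frac1{|V_N|}\log\PP_N^\omega(Z^N\notin\mathcal O)<0 .
\]
\end{theorem}

The \emph{dynamical rate function} is
\[
I_\omega(z)=\inf\big\{\|g\|_T^2:\ \rho\text{ is driven by }\xi=2\chi(\rho)\omega+2\sigma(\rho)g\text{ and }z=z(\rho,\xi)\big\},
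\]
with $\inf\emptyset=+\infty$. Where it is finite, it equals
\[
\frac14\int_0^T\Big\|\chi(\rho_t)^{-1/2}\big(\dot{\bf W}_t+\partial\rho_t-2\chi(\rho_t)\omega_t\big)\Big\|^2dt,
\]
with the convention $0/0=0$.

\begin{theorem}[Joint density-current LDP]\label{LDP}
Assume (A1)--(A3). Then $I_\omega$ has compact level sets, and for all closed $\mathcal C\subset X$ and open $\mathcal O\subset X$,
\[
\limsup_{N\to\infty}\frac{\log\PP^\omega_N(Z^N\in\mathcal C)}{|V_N|}\le-\inf_{\mathcal C}I_\omega,
\qquad
\liminf_{N\to\infty}\frac{\log\PP^\omega_N(Z^N\in\mathcal O)}{|V_N|}\ge-\inf_{\mathcal O}I_\omega .
\]
\end{theorem}

The next theorem gives a converse. In it, $P^N_t$ is the semigroup of the walk on $V_N$, and $P_t$ that of $(\cE,\cF)$.

\begin{theorem}[Necessity]\label{iff}
For a closed system with $\omega^N=0$, consider the following statements.
\begin{itemize}
\item[(i)] Conditions (A1) and (A2) hold.
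\item[(ii)] If $g_N$ is uniformly bounded and $g_N\mu_N\to g\mu$ weakly, then $P_t^Ng_N\to P_tg$ for all $t>0$.
\item[(iii)] For every $\rho_0$ and all initial configurations with $\pi_0^N\to\rho_0\mu$, the path $\pi^N$ satisfies the LDP in $D([0,T],\mathcal M)$ with speed $|V_N|$ and good rate function
\[
\pi\mapsto\inf\{\|g\|_T^2:\ \pi=\rho\mu\text{ and $\rho$ is driven by }2\sigma(\rho)g\}.
\]
\end{itemize}
Then (i) and (ii) are equivalent and imply (iii). If $\mu$ has no atoms and $P_t$ is compact on $L^2(K,\mu)$ for $t>0$, then all three are equivalent.
\end{theorem}

\head{Outline of proof strategy.}
Large deviations for exclusion on Euclidean lattices go back to \cite{KOV}; see \cite{BDGJL,BL} for currents and \cite{BLM} for weak asymmetry with reservoirs. The joint LLN and LDP on the Sierpinski gasket were announced in \cite{CHT}, with the proof deferred to a companion paper. There $\omega=\partial H$ with $H\in C^1([0,T],{\rm dom}\,\Delta)$, and $\rho_0$ is continuous, bounded away from $0$ and $1$, and matches the boundary data. We remove these restrictions together with the restriction to the gasket. Our formulation differs from \cite{CHT} in two further respects. The constants $2$ and $\frac14$ are those produced by \eqref{gen}. Also, since empirical measures are atomic, we use weak topologies in place of the path space written there.

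On general graphs, the linear hydrodynamic limit of the symmetric process follows from convergence of the walk \cite{Fag,Jara}. Nonlinear limits and large deviations also require a replacement lemma. Such lemmas are known on crystal lattices \cite{Tan}, under resistance conditions of strongly recurrent type \cite{MPL,Chen}, and on the gasket \cite{CG,MT}. Graphs without translation invariance that have spectral dimension at least two are raised as an open problem in \cite{Chen} and \cite[\S9.2]{CG}. The proof below covers them, and has four parts.

\emph{Convergence of vector fields.} Strong locality forces the whole first-order calculus to converge along with the energies.

\emph{A covariance estimate.} This is the main new step, and it takes the place of the one-block and two-blocks estimates. We dominate the covariances across edges by a function with bounded energy and small mean. Such a function is also small for singular energy measures. The input is a heat kernel comparison that follows from the octopus inequality \cite{CLR}. The comparison is due to Alon and Kozma \cite{AK} and, without extra assumptions, to Hermon, Kozma and Salez \cite[Proposition 3]{HKS}.

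\emph{Local equilibrium.} We formulate the large deviation bounds through relative entropy, as in \cite{Mar}. It then suffices to compute expectations under laws that concentrate on one path.

\emph{Evolution equations.} The lower bound is extended to all paths by proving uniqueness for the equation with a square integrable control, a strategy of Fehrman and Gess \cite{FG}. Uniqueness comes from an $L^1$ argument as in \cite{BL,CHT}, with test functions of Yamada--Watanabe type \cite{YW}.

Conditions (A1)--(A3) are in force until the proof of Theorem \ref{iff}. All lemmas hold equally along subsequences, and $C$ denotes constants independent of $N$.

\head{Convergence of vector fields.}
On the graphs and on $K$, the Leibniz rule gives, for bounded functions of finite energy,
\begin{equation}\label{leib}
2\ip{u\partial f}{\partial g}=\cE(uf,g)+\cE(ug,f)-\cE(u,fg).
\end{equation}

\begin{lemma}\label{calc}
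Let $u_N\tow u$, $\theta_N\to\theta$ and $\zeta_N\to\zeta$. Let $\ell_N\ge0$ be uniformly bounded symmetric edge functions with $\sup_N\|\ell_N\|<\infty$. Then
\[
\ip{\partial u_N}{\theta_N}\to\ip{\partial u}\theta,\qquad
\ip{u_N\theta_N}{\zeta_N}\to\ip{u\theta}\zeta,\qquad
\ip{\ell_N\theta_N}{\theta_N}\to0 .
\]
Convergent time-dependent fields satisfy $\int_0^T\frac1n\sum_{xy}c_{xy}|\theta_N|^3\,dt\to0$. Every element of $\cH$ or of $L^2(0,T,\cH)$ is a limit of fields.
\end{lemma}

\begin{proof}
Let $f_N\tos f$. Applying (A1) to $f_N+su_N$ gives
\[
2s\,\cE(f,u)\le\liminf_N 2s\,\cE_N(f_N,u_N)+Cs^2 .
\]
Letting $s\to0$ from both sides, we get $\cE_N(f_N,u_N)\to\cE(f,u)$. In particular $\tos$ respects linear combinations.

Let $\varphi\in C^1(\mathbb R)$ with $|\varphi'|\le1$, and choose $\psi$ with $\psi'=\sqrt{1-\varphi'^2}$. The curve $(\varphi,\psi)$ has unit speed, and a chord is no longer than its arc. Hence
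\[
\cE_N(\varphi(f_N))+\cE_N(\psi(f_N))\le\cE_N(f_N)\to\cE(f)=\cE(\varphi(f))+\cE(\psi(f)),
\]
where the last equality is the chain rule. The lower bound in (A1) applies to each term, so $\varphi(f_N)\tos\varphi(f)$. By scaling and uniform boundedness this holds for every $\varphi\in C^1$. Taking $\varphi(s)=s^2$ shows that $\tos$ respects products. Taking $\sin$ and $\cos$ gives
\[
\frac1n\sum_{xy}c_{xy}\big[(\partial f_N)^2-2+2\cos\partial f_N\big]
=\cE_N(f_N)-\cE_N(\sin f_N)-\cE_N(\cos f_N)\to0 .
\]
On bounded intervals $s^2-2+2\cos s$ dominates a positive multiple of $s^4$. Thus $\|(\partial f_N)^2\|\to0$, and so
\begin{equation}\label{lind}
\|\theta_N^2\|\to0\quad\text{for every elementary sequence }\theta_N .
\end{equation}

Let also $g_N\tos g$. By \eqref{leib}, $\ip{u_N\partial f_N}{\partial g_N}\to\ip{u\partial f}{\partial g}$. Therefore
\[
\ip{\partial u_N}{g_N\partial f_N}=\cE_N(u_Ng_N,f_N)-\ip{u_N\partial g_N}{\partial f_N}\to\ip{\partial u}{g\partial f}.
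\]
For a second elementary term $g'_N\partial f'_N$, the edge average of $u_Ng_Ng_N'$ differs from the product of the three edge averages by at most $C(|\partial g_N|+|\partial g'_N|)$. By \eqref{lind} and Cauchy--Schwarz,
\[
\ip{u_N(g_N\partial f_N)}{g_N'\partial f_N'}=\ip{(u_Ng_Ng_N')\partial f_N}{\partial f_N'}+o(1)\to\ip{ug\partial f}{g'\partial f'} .
\]
Moreover $\ip{\ell_N\theta_N}{\theta_N}\le\|\ell_N\|\,\|\theta_N^2\|$. This proves the three limits for elementary sequences. They extend to all convergent sequences because the three forms are bounded uniformly in $N$.

The proof of the third limit also works with the norm $\|\cdot\|_T$, and the choice $\ell_N=|\theta_N|$ gives the cubic estimate.

Finally, limits of elementary sequences are dense, by (A2). The distance between two elementary sequences converges to the distance between their limits. By \eqref{lind}, truncation at $\pm1$ changes an elementary sequence by $o(1)$ in norm. A diagonal sequence of truncated elementary sequences therefore converges to any prescribed limit.
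\end{proof}

\head{A covariance estimate.}
In this section the graph is fixed and $\nu$ is any probability measure on $\{0,1\}^V$. Let $(x,y)$ be a pair of distinct points of $V$ or an oriented reservoir edge. For configurations $\eta$ with $k_{xy}(\eta)>0$ put
\begin{equation}\label{ab}
\alpha=\sqrt{k_{xy}(\eta)\nu(\eta)},\qquad\beta=\sqrt{k_{yx}(\eta^{xy})\nu(\eta^{xy})}.
\end{equation}
Summing over these $\eta$, define the symmetric functions
\[
d(x,y)^2=\sum(\alpha-\beta)^2,\qquad q(x,y)=\sum(\alpha^2+\beta^2)=\nu[k_{xy}+k_{yx}],
\]
and set $d(x,x)=0$. Then $d^2\le q\le1$. The \emph{Fisher information} $\cD(\nu):=\|d\|^2$ is convex and continuous in $\nu$. Let $m(x)=\nu[\eta(x)]$, and let $S(x,y)$ be the covariance of $\eta(x)$ and $\eta(y)$. Since $m(x)-m(y)=\sum(\alpha^2-\beta^2)$, Cauchy--Schwarz gives
\begin{equation}\label{mean}
|m(x)-m(y)|\le\sum|\alpha^2-\beta^2|\le\sqrt2\,d(x,y),\qquad\|\partial m\|^2\le2\cD(\nu).
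\end{equation}

\begin{lemma}\label{cov}
There is a function $u:V\to[0,\frac14]$ with $\|\partial u\|^2\le8\cD(\nu)$ such that
\[
|S(x,y)|\le u(x)+\sqrt2\,d(x,y)\quad\text{for distinct }x,y\in V,
\]
and, for every $t>0$,
\begin{equation}\label{umean}
\frac1n\sum_{x\in V}u(x)\le4\sqrt{t\,\cD(\nu)}+\nu\big[\|P_t(\eta-m)\|_2^2\big]+\EE\|P_t\epsilon\|_2^2 ,
\end{equation}
where $(\epsilon(x))_{x\in V}$ are independent uniform signs.
\end{lemma}

\begin{proof}
The octopus inequality \cite[Theorem 2.3]{CLR} reads as follows. Let $F$ be a function on the permutations of $V$, and let $\nabla_{xy}F$ be its increment under the transposition of $x$ and $y$. For $z\in V$ and weights $w_x\ge0$,
\[
\sum_{\{x,y\}\subset V\setminus\{z\}}w_xw_y\,|\nabla_{xy}F|_{\ell^2}^2\le\Big(\sum_{x\ne z}w_x\Big)\sum_{x\ne z}w_x\,|\nabla_{zx}F|_{\ell^2}^2 .
\]
For $x,y\in V$ we have $2d(x,y)^2=\sum_\eta(\sqrt{\nu(\eta^{xy})}-\sqrt{\nu(\eta)})^2$, the sum now being over all $\eta$. Lift $\sqrt\nu$ to permutations, separately for each particle number, and add the resulting inequalities. This gives the same inequality with $d^2$ in place of $|\nabla F|_{\ell^2}^2$. If $w$ is a probability vector on $V$ and $A=\sum_xw_xd(z,x)^2$, it follows that
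\begin{equation}\label{oct}
\sum_{x,y\in V}w_xw_y\,d(x,y)^2\le2(1-w_z)A+2w_zA=2A .
\end{equation}

With weights $s$ and $1-s$ at two points, \eqref{oct} becomes $d(x,y)^2\le\frac{d(z,x)^2}{1-s}+\frac{d(z,y)^2}s$. Optimizing in $s$ shows that $d$ satisfies the triangle inequality on $V$.

Next we recall the argument of \cite{AK,HKS}. Put $\Phi(t)=\frac1n\sum_{x,y}p_t(x,y)d(x,y)^2$. Taking $w=p_t(z,\cdot)$ in \eqref{oct} and averaging over $z$ gives $\Phi(2t)\le2\Phi(t)$. Hence
\begin{equation}\label{heat}
\Phi(t)\le\lim_{j\to\infty}2^j\Phi(2^{-j}t)=t\,\Phi'(0)\le2t\,\cD(\nu).
\end{equation}

For distinct $y,y',z\in V$ we have $S(y,z)-S(y',z)=\nu[(\eta(y)-\eta(y'))(\eta(z)-m(z))]$. The last factor is bounded by $1$ and is unchanged by the exchange of $y$ and $y'$. As in \eqref{mean}, the difference is at most $\sqrt2\,d(y,y')$ in absolute value. Consequently
\begin{equation}\label{lip}
|S(y,z)-S(y',z')|\le\sqrt2\,\big(d(y,y')+d(z,z')\big)\qquad(y\ne z,\ y'\ne z').
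\end{equation}
Indeed, the two points can be moved one at a time, in an order that avoids the diagonal. The only exception is $(y',z')=(z,y)$, where the left side vanishes.

Now define
\[
u(x)=\max_{y\ne z}\Big(|S(y,z)|-\sqrt2\,d(x,y)-\sqrt2\,d(x,z)\Big)_+ .
\]
The triangle inequality gives $|\partial u|\le2\sqrt2\,d$, hence the energy bound. Choosing the pair $(x,y)$ in the maximum gives the bound on $S(x,y)$.

Suppose $u(x)>0$, and let $s=\pm1$ be the sign of $S$ at a maximizing pair. By \eqref{lip} and the triangle inequality, for all $y,z\in V$,
\[
u(x)\le s\,S(y,z)+\sqrt2\,\big(d(x,y)+d(x,z)\big)+{\bf 1}_{\{y=z\}} ;
\]
for $y=z$ this just uses $u,|S|\le\frac14$. Averaging against $p_t(x,y)p_t(x,z)$ yields
\[
u(x)\le{\rm Var}_\nu\big(P_t\eta(x)\big)+2\sqrt2\sum_yp_t(x,y)d(x,y)+\sum_yp_t(x,y)^2 ,
\]
which also holds if $u(x)=0$. The last sum equals $\EE[(P_t\epsilon(x))^2]$. Averaging over $x$ and using Cauchy--Schwarz with \eqref{heat} proves \eqref{umean}.
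\end{proof}

\head{Local equilibrium.}
We first consider one time, and then paths.

\begin{lemma}\label{static}
Suppose that $\sup_N\cD(\nu_N)<\infty$ and that the empirical density converges in $\nu_N$-probability to a deterministic measure $\rho\mu$. Then $m_N\tow\rho$, $\rho-h\in\cF_0$ and $\cE(\rho)\le2\liminf\cD(\nu_N)$. If $\theta_N\to\theta$, then $\ip{q_N\theta_N}{\theta_N}\to2\ip{\chi(\rho)\theta}\theta$.
\end{lemma}

\begin{proof}
We have $m_N\mu_N\to\rho\mu$ weakly, and $m_N-h_N$ vanishes on the reservoirs. So the first three claims follow from \eqref{mean}, (A1) and (A3).

Let $g_N$ be uniformly bounded with $g_N\mu_N\to0$ weakly. By \eqref{spec} and (A1), every subsequence of $P^N_{2t}g_N$ has a convergent subsequence. Hence $\|P_t^Ng_N\|_2^2=\mu_N(g_NP_{2t}^Ng_N)\to0$. The random functions $\eta-m_N$ and $\epsilon$ tend weakly to $0$ in probability. By Skorokhod representation and bounded convergence, the last two terms of \eqref{umean} tend to $0$. Since $t>0$ is arbitrary, the functions of Lemma \ref{cov} satisfy $u_N\tow0$.

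On every edge,
\[
q(x,y)=\chi(m(x))+\chi(m(y))+(\partial m(x,y))^2-2S(x,y),
\]
and $S=0$ on reservoir edges. By \eqref{mean}, Lemma \ref{cov} and $d\le1$,
\[
\big|\ip{q_N\theta_N}{\theta_N}-2\ip{\chi(m_N)\theta_N}{\theta_N}\big|\le2\ip{u_N\theta_N}{\theta_N}+5\ip{d_N\theta_N}{\theta_N}.
\]
Since $\chi(m_N)\tow\chi(\rho)$, Lemma \ref{calc} finishes the proof.
\end{proof}

For a function $U$ of the configuration put $\Lambda(U)=\sup_\nu\{\nu[U]-\frac12\cD(\nu)\}$. Note that $\Lambda(0)\le0$. The following Feynman--Kac estimate uses only (A3).

\begin{lemma}\label{FK}
Let $|\omega^N|\le B$, let $\theta$ be a field with $|\theta|\le B$, and let $U_r(\eta)$ be bounded and measurable. For the process started at time $s$ from any configuration,
\begin{multline*}
\frac1n\log\EE\exp\Big(n[{\bf W}^N_t(\theta)-{\bf W}^N_s(\theta)]+n\int_s^tU_r(\eta_r)\,dr\Big)\\
\le\log\frac1\gamma+\int_s^t\Big[\Lambda(U_r)+C_B\big(1+\|\omega_r^N\|^2+\|\theta\|^2\big)\Big]dr .
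\end{multline*}
\end{lemma}

\begin{proof}
As a function of the starting time $r$ and the starting configuration, the expectation $v_r(\eta)$ solves $-\partial_rv_r=G_rv_r$ with $v_t=1$, where
\[
G_rv(\eta)=\sum_{(x,y)}c_{xy}k_{xy}(\eta)e^{\omega^N_r(x,y)}\big[e^{\theta(x,y)}v(\eta^{xy})-v(\eta)\big]+nU_r(\eta)v(\eta).
\]
Let $\varpi$ be the product Bernoulli measure with densities $h_N$, and let $l=\log\frac{h_N}{1-h_N}$. On all edges, including reservoir edges,
\[
\varpi(\eta)k_{xy}(\eta)=e^{-\partial l(x,y)}\,\varpi(\eta^{xy})k_{yx}(\eta^{xy}).
\]
Take $v\ge0$ with $\varpi[v^2]=1$ and put $\nu=v^2\varpi$. With the notation \eqref{ab}, and writing $\omega$ for $\omega^N_r$,
\[
\varpi[vG_rv]=n\,\nu[U_r]+\sum_{xy}c_{xy}\sum_\eta\Big[-\big(\alpha e^{\omega/2}-\beta e^{-\omega/2}\big)^2+2\alpha\beta\big(\cosh(\omega+\theta-\tfrac12\partial l)-1\big)\Big].
\]
The bracket is at most $-\frac12(\alpha-\beta)^2+C_B(\alpha^2+\beta^2)(\omega^2+\theta^2+(\partial h_N)^2)$. Hence $-\frac1n\frac d{dr}\log\|v_r\|_{L^2(\varpi)}$ is bounded by the integrand in the statement. We integrate in $r$ and use $\varpi(\eta)\ge\gamma^n$.
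\end{proof}

\begin{proposition}\label{dyn}
Let $\mathbb Q_N$ be laws on paths whose relative entropy satisfies $\Ent(\mathbb Q_N|\PP_N^\omega)\le Cn$. Suppose that for each $t$, $\pi_t^N$ converges in $\mathbb Q_N$-probability to a deterministic $\rho_t\mu$. Let $m^N_t$ and $q_t^N$ be the functions associated with the law $\nu_t^N$ of $\eta_t$. Then $\rho-h\in L^2(0,T,\cF_0)$, and for time-dependent fields $\theta^N\to\theta$,
\[
\int_0^T\!\ip{\partial m^N_t}{\theta^N_t}dt\to\int_0^T\!\ip{\partial\rho_t}{\theta_t}dt,\qquad
\int_0^T\!\ip{q^N_t\theta^N_t}{\theta^N_t}dt\to2\int_0^T\!\ip{\chi(\rho_t)\theta_t}{\theta_t}dt .
\]
\end{proposition}

\begin{proof}
The entropy inequality and Lemma \ref{FK} give $\int_0^T(\nu_t^N[U_t]-\Lambda(U_t))\,dt\le C$ for all bounded measurable $U$. By convex duality, $\frac12\cD(\nu)=\sup_j(\nu[U^j]-\Lambda(U^j))$ for a dense sequence $(U^j)$, which we start with $U^1=0$. Let $U_t$ be the best of the first $j$ functions for $\nu^N_t$. Monotone convergence as $j\to\infty$ gives
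\begin{equation}\label{fisher}
\int_0^T\cD(\nu_t^N)\,dt\le C .
\end{equation}
By Fatou's lemma and Lemma \ref{static}, $\rho_t-h\in\cF_0$ for a.e.\ $t$, and $\int_0^T\cE(\rho_t)\,dt<\infty$.

Let $\theta^N$ be elementary, and consider either of the two asserted limits. By Lemmas \ref{calc} and \ref{static}, the difference of the integrands, multiplied by ${\bf 1}\{\cD(\nu^N_t)\le M\}$, tends to $0$ for a.e.\ $t$. The indicator vanishes on a set of times of measure at most $C/M$. So the integrands converge in measure. They are bounded in $L^2(0,T)$ by \eqref{mean} and \eqref{fisher}, hence the integrals converge. The general case follows by approximation, since $q^N_t\le1$ and $\|\partial m^N\|_T\le C$.
\end{proof}

\head{Semilinear evolution equations.}
Let $\mathcal W$ be the Hilbert space of all $w\in L^2(0,T,\cF_0)$ with $\partial_tw\in L^2(0,T,\cF_0^*)$. It embeds continuously in $C([0,T],L^2(K,\mu))$, and $\frac d{dt}\|w\|_2^2=2\ip{\partial_tw}w$ \cite[Chapter III, Proposition 1.2]{Sho}. If $\rho$ is driven by $\xi$, then testing \eqref{driven} with $\rho-h$ gives
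\begin{equation}\label{apriori}
\|\rho-h\|_{\mathcal W}\le C(1+\|\xi\|_T).
\end{equation}
The sets $\mathcal K_R=\{v:0\le v\le1,\ \|v-h\|_{\mathcal W}\le R\}$ are convex. In the weak topology they are compact and metrizable.

\begin{proposition}\label{PDE}
(a) For $\omega,g\in L^2(0,T,\cH)$, at most one path $\rho$ is driven by $2\chi(\rho)\omega+2\sigma(\rho)g$.

(b) If $v^j\to v$ weakly in $\mathcal K_R$, then $\|b(v^j)\xi-b(v)\xi\|_T\to0$ for all $b\in C[0,1]$ and $\xi\in L^2(0,T,\cH)$.
\end{proposition}

\begin{proof}
(a) Let $w\in\mathcal W$ be the difference of two such paths, and $\xi$ the difference of the fields driving them. For $0<\delta<1$ define $\psi_\delta$ by
\[
\psi_\delta(0)=\psi_\delta'(0)=0,\qquad\psi_\delta''(s)=\frac1{(|s|+\delta)\log(1/\delta)} .
\]
Then $0\le\psi_\delta(s)\to|s|$ as $\delta\to0$, and $\psi_\delta'(w)\in L^2(0,T,\cF_0)$. Mollification in time shows that $\frac d{dt}\int\psi_\delta(w)\,d\mu=\ip{\partial_tw}{\psi_\delta'(w)}$. Both $\chi$ and $\sigma$ are H\"older continuous on $[0,1]$ with exponent $\frac12$ and constant $1$. Therefore
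\begin{align*}
\int_K\psi_\delta(w_t)\,d\mu&=\int_0^t\ip{\psi_\delta''(w)\partial w}{\xi-\partial w}\,ds\le\frac14\int_0^t\ip{\psi_\delta''(w)\xi}\xi\,ds\\
&\le2\sup_s\big(|s|\psi_\delta''(s)\big)\big(\|\omega\|_T^2+\|g\|_T^2\big)\le\frac{2(\|\omega\|_T^2+\|g\|_T^2)}{\log(1/\delta)} .
\end{align*}
Fatou's lemma gives $w_t=0$.

(b) First, a sequence $f^j$ of $[0,1]$-valued functions with bounded energy is precompact in $L^2(K,\mu)$. To see this, let $(\varphi_i)$ be dense in $C(K)$. By (A2) and truncation there are increasing $N_j$ and $[0,1]$-valued functions $f_{N_j}$ with $\cE_{N_j}(f_{N_j})\le\cE(f^j)+1$ and
\[
\big|\,\|f_{N_j}-\varphi_i\|_2-\|f^j-\varphi_i\|_2\,\big|\le1/j\qquad(i\le j).
\]
By (A1), $f_{N_j}\to f$ along a subsequence, and then $f^j\to f$ in $L^2$ along it.

For each $t$ we have $v^j_t\to v_t$ weakly in $L^2$. Hence $\|v_t^j-v_t\|_2\,{\bf 1}\{\cE(v^j_t)\le M\}\to0$, and the indicator vanishes on a set of times of measure at most $C/M$. Thus $u^j:=|v^j-v|$ tends to $0$ in $L^2(dt\otimes\mu)$.

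For bounded $f\in\cF$, both $u^j$ and $u^jf$ are bounded in $L^2(0,T,\cF)$, so they tend weakly to $0$ there. By \eqref{leib}, $\|\sqrt{u^j}\,\partial f\|_T\to0$. Multiplying by bounded functions, summing and using density, we get $\|\sqrt{u^j}\,\xi\|_T\to0$ for every $\xi$. It remains to note that $|b(v^j)-b(v)|^2\le\delta+C_\delta u^j$ for each $\delta>0$.
\end{proof}

\head{Proof of Theorems \ref{LLN} and \ref{LDP}.}
Choose bounded functions $f_j$ that are dense in $\cF_0$, and $f_j^N\tos f_j$ vanishing on the reservoirs. Dropping coordinates is continuous, so by the contraction principle we may assume that the $\partial f^N_j$ are among the test fields $\theta_i^N$.

\smallskip\emph{Step 1: exponential tightness.}
Fix $i$ and $\varepsilon>0$. Let $p_N(\delta)$ be the supremum of the probability that $|{\bf W}^N_t(\theta_i^N)-{\bf W}^N_s(\theta_i^N)|>\varepsilon$, taken over $0\le t-s\le\delta$ and all configurations at time $s$. Approximation by step functions shows that
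\[
\lim_{\delta\to0}\limsup_N\sup_{0\le t-s\le\delta}\int_s^t\|\omega_r^N\|^2dr=0 .
\]
Lemma \ref{FK} with $U=0$ and $\theta=\pm\lambda\theta_i^N$ therefore gives
\[
\lim_{\delta\to0}\limsup_N\frac1n\log p_N(\delta)\le\log\frac1\gamma-\lambda\varepsilon\quad\text{for every }\lambda>0,
\]
so the limit is $-\infty$. By the strong Markov property, the probability that the increment from time $s$ exceeds $2\varepsilon$ somewhere in $[s,s+\delta]$ is at most $p_N(\delta)/(1-p_N(\delta))$. A union bound over $\lceil T/\delta\rceil$ intervals yields
\[
\lim_{\delta\to0}\limsup_N\frac1n\log\PP^\omega_N\Big(\sup_{|t-s|\le\delta}|{\bf W}^N_t(\theta_i^N)-{\bf W}^N_s(\theta_i^N)|>6\varepsilon\Big)=-\infty .
\]
The same estimate follows for $\pi^N_t(\varphi)$, $\varphi\in C(K)$, from \eqref{cons}, because $|\pi_t^N(\varphi)-\pi_t^N(f^N_j)|\le\|\varphi-f_j^N\|_2$ and the $f_j$ are dense in $L^2$. Since ${\bf W}^N_0=0$ and $\mathcal M$ is compact, these estimates also give compact containment. Hence $Z^N$ is exponentially tight \cite[Chapter 4]{FK}.

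Writing $B(z,\delta)$ for balls in $X$, put
\[
\underline I(z)=-\lim_{\delta\to0}\limsup_N\frac1n\log\PP_N^\omega(Z^N\in B(z,\delta)),
\]
and define $\overline I\ge\underline I$ in the same way with $\liminf$. Both functions are lower semicontinuous, and the lower bound for open sets holds with $\overline I$. By exponential tightness, $\underline I$ has compact level sets and the upper bound for closed sets holds with $\underline I$. For Theorem \ref{LDP} it remains to prove $\overline I\le I_\omega\le\underline I$.

\smallskip\emph{Step 2: the upper bound.}
Let $z=(\pi,(W^i)_i)$ satisfy $\underline I(z)<\infty$. Along a subsequence there are $\delta_N\to0$ such that the conditioned laws $\mathbb Q_N=\PP_N^\omega(\,\cdot\,|\,Z^N\in B(z,\delta_N))$ satisfy $\frac1n\Ent(\mathbb Q_N|\PP^\omega_N)\to\underline I(z)$.

Each coordinate of $Z^N$ has jumps of size $O(1/n)$. So $z$ is continuous, and on the conditioning events each coordinate of $Z^N$ converges uniformly to that of $z$. Since $\pi^N_t\le\mu_N$, we have $\pi_t=\rho_t\mu$ with $0\le\rho_t\le1$. The initial values are $\rho_0$ and $W_0^i=0$. Proposition \ref{dyn} applies.

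Let $a=(a_i)$ be a finite family of step functions, and put $\theta_t^N=\sum a_i(t)\theta_i^N$ and $\theta_t=\sum a_i(t)\theta_i$. The likelihood ratio of the process with field $\omega^N+\theta^N$ with respect to $\PP_N^\omega$ has mean one. The entropy inequality thus gives
\[
\frac1n\Ent(\mathbb Q_N|\PP_N^\omega)\ge\EE_{\mathbb Q_N}\sum_i\int_0^T\!a_i\,d{\bf W}^N(\theta_i^N)-\int_0^T\frac1n\sum_{(x,y)}c_{xy}\,\nu_t^N[k_{xy}]\big(e^{\omega^N_t+\theta^N_t}-e^{\omega^N_t}\big)dt .
\]
For uniformly bounded fields $\zeta$, Taylor's formula gives
\[
\frac1n\sum_{(x,y)}c_{xy}\,\nu[k_{xy}](e^\zeta-1)=-\ip{\partial m}\zeta+\frac12\ip{q\zeta}\zeta+O\Big(\frac1n\sum_{xy}c_{xy}|\zeta|^3\Big).
\]
We apply this to $\omega^N+\theta^N$ and to $\omega^N$, and pass to the limit with Lemma \ref{calc} and Proposition \ref{dyn}. The result is
\[
\underline I(z)\ge L(a)-\|\sigma(\rho)\theta\|_T^2,\qquad
L(a):=\sum_i\int_0^Ta_i\,dW^i+\int_0^T\ip{\partial\rho-2\chi(\rho)\omega}\theta\,dt .
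\]
Scaling $a$ shows that $|L(a)|\le2\underline I(z)^{1/2}\|\sigma(\rho)\theta\|_T$. By the Riesz representation theorem there is $g$ with $\|g\|_T^2\le\underline I(z)$ and $L(a)=2\int_0^T\ip{\sigma(\rho)g}\theta\,dt$ for all $a$. Taking indicator functions, we obtain
\[
W_t^i=\int_0^t\ip{-\partial\rho+2\chi(\rho)\omega+2\sigma(\rho)g}{\theta_i}\,ds .
\]
The limit of \eqref{cons} gives \eqref{driven} for each $f_j$, and by density for all $f\in\cF_0$. Hence $I_\omega(z)\le\|g\|_T^2\le\underline I(z)$.

\smallskip\emph{Step 3: the law of large numbers.}
The upper bound for the closed set $X$, together with compactness of the level sets, shows that $\underline I$ has a zero. At any zero, Step 2 gives $g=0$, so its density solves \eqref{pde}. By Proposition \ref{PDE}(a) the solution is unique, and $z^\omega$ is the only zero. Thus $\underline I$ has a positive infimum on every closed set that avoids $z^\omega$. Every $\omega$ is a limit of fields, so Theorem \ref{LLN} is proved.

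\smallskip\emph{Step 4: the lower bound at hydrodynamic paths.}
Let $\theta\in L^2(0,T,\cH)$ and choose $\theta^N\to\theta$. Let $\mathbb Q_N$ now be the law of the process with field $\omega^N+\theta^N$. Then
\[
\frac1n\Ent(\mathbb Q_N|\PP_N^\omega)=\int_0^T\frac1n\sum_{(x,y)}c_{xy}\,\nu_t^N[k_{xy}]\,e^{\omega^N_t}\big(\theta_t^Ne^{\theta_t^N}-e^{\theta_t^N}+1\big)dt .
\]
By the cubic estimate of Lemma \ref{calc}, this equals $\frac12\int_0^T\ip{q^N_t\theta^N_t}{\theta^N_t}dt+o(1)$. Theorem \ref{LLN} and Proposition \ref{dyn}, both for the field $\omega+\theta$, identify the limit as $\|\sigma(\rho^{\omega+\theta})\theta\|_T^2$. For any event $A$,
\[
-\mathbb Q_N(A)\log\PP_N^\omega(A)\le\Ent(\mathbb Q_N|\PP_N^\omega)+\log2 .
\]
Since $\mathbb Q_N(Z^N\in B(z^{\omega+\theta},\delta))\to1$, we conclude that
\begin{equation}\label{low}
\overline I(z^{\omega+\theta})\le\|\sigma(\rho^{\omega+\theta})\theta\|_T^2 .
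\end{equation}

\smallskip\emph{Step 5: the lower bound at all paths.}
Let $z=z(\rho,\xi)$, where $\rho$ is driven by $\xi=2\chi(\rho)\omega+2\sigma(\rho)g$. For $\varepsilon>0$ consider the map
\[
\Psi(v)=\rho^{\,\omega+\theta(v)},\qquad\theta(v)=(\chi(v)+\varepsilon)^{-1/2}g .
\]
By \eqref{apriori} it sends $\mathcal K_R$ into itself for some $R=R(\varepsilon)$. Suppose that $v^j\to v$ and $\Psi(v^j)\to\tilde v$ weakly. By Proposition \ref{PDE}(b), the fields $2\chi(\Psi(v^j))(\omega+\theta(v^j))$ converge to $2\chi(\tilde v)(\omega+\theta(v))$. Passing to the limit in \eqref{driven} and using uniqueness gives $\tilde v=\Psi(v)$. So $\Psi$ is weakly continuous, and the Schauder--Tychonoff theorem provides a fixed point $v^\varepsilon$.

This fixed point is driven by
\[
\xi^\varepsilon=2\chi(v^\varepsilon)\omega+2\sigma_\varepsilon(v^\varepsilon)g,\qquad\sigma_\varepsilon=\chi/\sqrt{\chi+\varepsilon},
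\]
and \eqref{low} gives $\overline I(z(v^\varepsilon,\xi^\varepsilon))\le\|g\|_T^2$. The functions $\sigma_\varepsilon$ are bounded by $\frac12$ and converge uniformly to $\sigma$ as $\varepsilon\to0$. By \eqref{apriori}, all $v^\varepsilon$ lie in a single $\mathcal K_R$. By Proposition \ref{PDE}(b), any weak limit point $v$ is driven by $2\chi(v)\omega+2\sigma(v)g$. By part (a) it equals $\rho$.

Thus $\xi^\varepsilon-\partial v^\varepsilon\to\xi-\partial\rho$ weakly in $L^2(0,T,\cH)$. The coordinates of the integrated currents converge pointwise and are equicontinuous, so they converge uniformly. By \eqref{driven} and the density of $\cF_0$ in $L^2$, the densities converge in $C([0,T],\mathcal M)$. Lower semicontinuity now gives $\overline I(z)\le\|g\|_T^2$. Hence $\overline I\le I_\omega$, and Theorem \ref{LDP} is proved.\qed

\head{Proof of Theorem \ref{iff}.}
Theorem \ref{LDP} and the contraction principle show that (i) implies (iii). Statements (ii) and (iii) pass to subsequences, because a subsequence can be completed to a full sequence with the same limit.

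\smallskip\emph{(ii) implies (i).}
Let $f_N$ be uniformly bounded with bounded energy. Pass to a subsequence with $f_N\mu_N\to f\mu$ weakly, so that $\|f\|_2\le\liminf\|f_N\|_2$. By \eqref{spec} and (ii), $\limsup\|f_N\|_2^2\le\|P_tf\|_2^2+Ct$ for all $t>0$. Hence $f_N\to f$. Using \eqref{spec} again,
\[
\frac{\|f\|_2^2-\|P_tf\|_2^2}{2t}\le\liminf\cE_N(f_N),
\]
and $t\to0$ gives (A1). For bounded $f\in\cF$, take any $f_N\to f$. The first inequality in \eqref{spec} gives $\limsup\cE_N(P_t^Nf_N)\le\cE(f)$. So $P^N_{t_N}f_N\tos f$ if $t_N\to0$ slowly enough, which is (A2).

\smallskip\emph{A consequence of (iii).}
Let $g_N:V_N\to[0,1]$ with $g_N\mu_N\to g\mu$ weakly, and let $u_N$ be any uniformly bounded sequence. Sampling independent Bernoulli variables with means $g_N$ shows that there are configurations with
\begin{equation}\label{sample}
\pi_0^N\to g\mu,\qquad\pi^N_0(u_N)-\mu_N(g_Nu_N)\to0 .
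\end{equation}
The rate function in (iii) vanishes only on the heat flow, so $\pi_t^N(\varphi)\to\mu(\varphi P_tg)$ in probability for $\varphi\in C(K)$. On the other hand, $\EE\,\pi_t^N(\varphi)=\pi_0^N(P_t^N\varphi)$. Taking $u_N=P_t^N\varphi$, we find that
\begin{equation}\label{weak}
(P_t^Ng_N)\mu_N\to(P_tg)\mu\quad\text{weakly}.
\end{equation}
By linearity and iteration this extends to all uniformly bounded $g_N$ and all $t>0$. The sequence $P^N_tg_N$ has bounded energy by \eqref{spec}. Under (i), condition (A1) therefore upgrades \eqref{weak} to (ii).

\smallskip\emph{(iii) implies (ii) under the additional assumptions.}
In view of \eqref{weak}, it suffices to show that $u_N\to u$ whenever $u_N:V_N\to[0,1]$ has bounded energy and $u_N\mu_N\to u\mu$ weakly. Suppose not, and choose $[0,1]$-valued $\tilde u_N\to u$. Along a subsequence, $(u_N-\tilde u_N)u_N\,\mu_N\to v\mu$ weakly for some bounded $v$, and
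\[
8a:=\mu(v)=\lim\|u_N\|_2^2-\|u\|_2^2>0 .
\]
Apply Lemma \ref{FK} with $\gamma=\frac12$, $U=0$ and $\theta=-\frac4a\partial u_N$. By \eqref{cons} there is $t\in(0,T)$ such that, for all initial configurations,
\begin{equation}\label{slow}
\PP^0_N\big(\pi_0^N(u_N)-\pi_t^N(u_N)\ge a\big)\le e^{n(\log2-4+1)}\le e^{-2n}.
\end{equation}
We show that (iii) makes this event more likely.

Since $\mu$ has no atoms, there are indicator functions converging weakly in $L^2$ to $\frac12$. Approximating them, we find continuous $\varphi_j:K\to(0,1)$ with $\varphi_j\to\frac12$ weakly and $\mu(\chi(\varphi_j))\to0$. By compactness, $P_t\varphi_j\to\frac12$ in $L^2$. For large $j$, the functions $\varphi=\varphi_j$ and $\rho_0=P_t\varphi$ satisfy
\begin{equation}\label{gap}
\mu(\rho_0u)+\mu(\chi(\rho_0)v)-\mu(\varphi u)-2\mu(\chi(\varphi))>a,
\end{equation}
because the left side tends to $2a$.

Choose $[0,1]$-valued $r_N\to\rho_0$. The functions $g_N=r_N+\chi(r_N)(u_N-\tilde u_N)$ take values in $[0,1]$, and $g_N\mu_N\to\rho_0\mu$. By \eqref{sample} there are initial configurations with
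\[
\pi_0^N\to\rho_0\mu,\qquad\pi_0^N(u_N)\to\mu(\rho_0u)+\mu(\chi(\rho_0)v).
\]
Since $\eta_t$ takes only the values $0$ and $1$,
\[
|\pi_t^N(u_N)-\mu_N(\varphi u_N)|\le\mu_N(|\eta_t-\varphi|)=\pi_t^N(1-2\varphi)+\mu_N(\varphi).
\]
The right side is close to $2\mu(\chi(\varphi))$ when $\pi_t^N$ is close to $\varphi\mu$ and $N$ is large. By \eqref{gap}, for large $N$ the event in \eqref{slow} occurs whenever $\pi^N$ lies in a fixed small neighborhood of the continuous path $\rho_s=P_{|t-s|}\varphi$.

This path stays away from $0$ and $1$. It is driven by $2\sigma(\rho)g$ with $g={\bf 1}_{[0,t]}\,\sigma(\rho)^{-1}\partial\rho$. Put $\mathsf s(r)=r\log r+(1-r)\log(1-r)$, so that $\mathsf s''=1/\chi$. Then
\[
\|g\|_T^2=\int_0^t\cE(\mathsf s'(\rho_s),\rho_s)\,ds=\mu(\mathsf s(\varphi))-\mu(\mathsf s(P_t\varphi))\le\log2 .
\]
The lower bound in (iii) gives the event probability at least $e^{-n(\log2+o(1))}$. This contradicts \eqref{slow}.\qed

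\head{The Sierpinski gasket and its products.}
On the level-$N$ gasket graph take $c_{xy}=5^N$ and $\partial V_N=V_0$, with reservoir rates $5^Nb^{-N}\lambda_\pm(a)$ as in \cite{CG}. Assume $b>0$ and $b\ne\frac53$; the model of \cite{CHT} has $b=1$. We use the following facts from \cite{Kig}. The sums $(5/3)^N\sum_{xy\in E_N}(\partial f)^2$ increase to the standard energy and are preserved by harmonic extension. Moreover $|f(x)-f(y)|^2\le C|x-y|^\kappa\cE(f)$ for some $\kappa>0$.

Since $3^N/|V_N|\to\frac23$, we let $\cE$ be $\frac23$ times the standard energy. The ratio $c_{aa^*}/n$ tends to $\infty$ if $b<\frac53$, and to $0$ if $b>\frac53$. Accordingly we take $\cF_0=\{f\in\cF:f|_{V_0}=0\}$ in the first case and $\cF_0=\cF$ in the second.

Harmonic extension and the Arzel\`a--Ascoli theorem give (A1), with uniform convergence. If $b<\frac53$, then bounded energy and $f_N(a^*)=0$ force $f_N(a)\to0$, as required. Restriction to $V_N$ gives (A2); if $b>\frac53$, setting $f_N(a^*)=0$ costs energy $o(1)$. The harmonic function with boundary values $\bar\rho$ gives (A3). Restriction is bounded in energy uniformly in $N$, so $\partial(H|_{V_N})\to\partial H$ for every bounded $H\in L^2(0,T,\cF)$. Theorems \ref{LLN} and \ref{LDP} thus hold for all these potentials, for non-gradient fields, and for every measurable initial profile.

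Now remove the reservoirs. The H\"older estimate and \eqref{spec} show that $P^N_t$ is bounded from $L^2$ to $L^\infty$ uniformly in $N$. So the kernels $np_t^N$ are uniformly bounded. By the same two estimates they are equicontinuous. By Theorem \ref{iff}(ii), they converge uniformly to the continuous heat kernel of the gasket.

Uniform convergence to a continuous kernel passes to Cartesian products, and it implies (ii). The product Dirichlet form is regular and strongly local. Hence Theorems \ref{LLN} and \ref{LDP} hold for closed systems on the $M$-fold product of the gasket, for every $M$. Its spectral dimension $2M\log3/\log5$ exceeds two as soon as $M\ge2$.

\head{Perspectives.}
Theorems \ref{LLN}--\ref{iff} reduce the hydrodynamics and the dynamical large deviations of the exclusion process to a statement about a single random walk. Any proof of (A1) and (A2), for instance by homogenization in a random medium, can be used as input. The following questions are not settled here.
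\begin{itemize}
\item Treat limit forms with jumps or killing. This includes the Robin scaling $b=\frac53$ on the gasket, where the boundary cost should be Poissonian rather than quadratic.
\item Allow reservoir densities equal to $0$ or $1$, and spaces of infinite volume.
\item Use $I_\omega$ to compute the quasi-potential and the long-time current cumulants in the presence of three or more reservoirs.
\item Find a substitute for Lemma \ref{cov} when the exchange rates depend on the surrounding configuration.
\end{itemize}

\end{document}
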